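\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\Cb}{\overline{C^+}}
\newcommand{\one}{\mathbf 1}
\newcommand{\gs}{\mathfrak g}

\begin{document}
\title{Affine Hecke algebras and parahoric-metaplectic duality in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

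\begin{abstract}
Venkateswaran proved that metaplectic spherical Whittaker functions for $GL_r$ are non-metaplectic parahoric Whittaker functions, and obtained the analogue for other root systems at special arguments. We prove this duality for every root system and every argument, using the parahoric subgroups attached to arbitrary facets of the alcove. We extend it to a symmetric duality between metaplectic parahoric Whittaker functions, as anticipated by Brubaker, Buciumas, Bump and Gustafsson. For $GL_r$ this exchanges the degree of the cover with the number of colors describing the parahoric subgroup. We also lift the duality from the limit $q\to\infty$ to general $q$. This determines the polynomials dual to the (anti-)symmetric quasi-polynomials of Sahi, Stokman and Venkateswaran.
\end{abstract}
\maketitle

\section{Introduction}

By comparing two solvable lattice models, Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG21} found that some spherical Whittaker functions on a metaplectic cover of $GL_r$ are Iwahori Whittaker functions on $GL_r$ itself. They conjectured that the others are parahoric Whittaker functions. Venkateswaran \cite{V} proved this with affine Hecke algebras, and also reported a lattice model argument due to Aggarwal. The proof in \cite{V} comes with a parallel duality for the quasi-polynomial generalizations of Macdonald polynomials of \cite{SSV2}, in the limit $q\to\infty$.

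Three problems are left open in \cite{V}. First, the results there concern only the orbits of those points of the alcove whose stabilizer in the extended affine Weyl group lies in the finite Weyl group. This is harmless for $GL_r$, but it excludes every argument for the double cover of $SL_2$. Second, a more general duality for \emph{metaplectic parahoric} Whittaker functions is expected \cite[Remark 4.12]{BBBG21}. Third, it is asked which polynomials are dual to the symmetric quasi-polynomials before the limit in $q$ is taken. In this paper we solve all three problems.

Let $G$ be a split reductive group over a non-archimedean local field $F$ with uniformizer $\varpi$, let $L$ be its cocharacter lattice, and fix an $n$-fold cover as in \cite{BBBG20}. The cover determines a rescaled root system $\Phi$ and a sublattice $\Lambda\subseteq L$. Let $G_\Lambda$ be the split linear group with this root datum. Let $\Wt=W\ltimes\Lambda$, with fundamental alcove $C^+$, and write $g\in\Wt$ as $\tau(\lambda_g)\bar g$ with $\lambda_g\in\Lambda$ and $\bar g\in W$. For $c\in\Cb$, let $\Omega_c$ be the group of length zero elements fixing $c$, and put
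\begin{align}
W^c&=\{w\in W:\text{ for all }\alpha\in\Phi^+,\ \ \alpha(c)=0\Rightarrow w\alpha>0,\ \ \alpha(c)=1\Rightarrow w\alpha<0\},\label{eq:Wc}\\
\Gamma_c(g)&=\prod_{\alpha\in\Phi^+,\ \bar g\alpha<0,\ \alpha(c)>0}\bigl(-\gs_\alpha(\alpha(c))\bigr),\label{eq:Gamma}
\end{align}
where the $\gs_\alpha$ are the Gauss sums of the cover (Section \ref{sec:whit}).

The spherical Whittaker functions $\tilde\phi^o_\theta(x;\,\cdot\,;v)$ of the cover are indexed by $\theta\in(\rho+L)/\Lambda$. Here $x$ is the Satake parameter and $v^{-1}$ is the cardinality of the residue field. They are determined by their values at $\varpi^{\rho-\mu}$, with $\mu\in\rho+L$ strictly dominant. On the non-metaplectic side, let $K_c\subset G_\Lambda(F)$ be the stabilizer of $c$ in the extended building. It is an extension of $\Omega_c$ by a parahoric subgroup. For a character $\chi$ of $\Omega_c$ and $w\in W^c$, let $\psi^{c,\chi}_w$ be the Whittaker function of the principal series vector that is supported on $BwK_c$ and transforms under $K_c$ by $\chi$. Its values are Laurent polynomials in $x$ and $v^{1/2}$ (Proposition \ref{prop:padic}).

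\begin{theorem}\label{thm:A}
Let $\mu\in\rho+L$ be strictly dominant. Write $\mu=gc$ with $g\in\Wt$ and $c\in\Cb$, and write $w_0g=\tau(-\nu)w_2$ with $\nu\in\Lambda$ and $w_2\in W$. Then $\tilde\phi^o_\theta(x;\varpi^{\rho-\mu};v)$ vanishes unless $\theta$ has a representative $wc$ with $w\in W^c$, and for $\theta=wc$ we have
\[
x^{\rho-\theta}\,\tilde\phi^o_\theta(x;\varpi^{\rho-\mu};v)=(-v)^{\ell(w_0)}\,\frac{\Gamma_c(w)}{\Gamma_c(g)}\;\psi^{c,\chi}_w(x^{-1};\varpi^{-\nu}w_2;v^{-1}).
\]
Here $\chi:\Omega_c\to\{\pm1\}$ is the character $\chi(\omega)=v^{-\ell(\bar\omega)/2}\,\Gamma_c(\omega)$.
\end{theorem}

The cases in which $K_c$ is a standard parahoric subgroup, that is, $K_c\subseteq G_\Lambda(\mathfrak o)$, are \cite[Theorems 1.1 and 6.4]{V}. The formulas there have $w_0x$ in place of $x^{-1}$, and the diagram automorphism $-w_0$ converts one form into the other.

Our second result allows parahoric level on both sides. The statement for general root systems is Theorem \ref{thm:main}. Here we describe it for the $n$-fold cover of $GL_r$ used in \cite{BBBG21}, with Satake parameter $y$ and $x_i=y_i^n$. Let $[n]=\{0,\dots,n-1\}$, and let $\sigma^+$ be the decreasing rearrangement of a tuple $\sigma$. A tuple of \emph{colors} $\sigma\in[m]^r$ determines a standard parahoric subgroup, of the type of the stabilizer of $\sigma^+$. It also determines the parahoric Whittaker functions $\sum_{w\sigma^+=\sigma}\phi_{\theta,w}$, where $\theta\in[n]^r$ and the $\phi_{\theta,w}$ are the metaplectic Iwahori Whittaker functions.

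We encode the argument by a multiset $\mathcal S$ of $r$ triples in $\Z\times[n]\times[m]$. List them as $(\nu_i,a_i,b_i)$ so that $(\nu_i,a_i,-b_i)$ is weakly decreasing in lexicographic order. Let $\mu=n\nu+a$, and let $w_1$ be the longest permutation with $w_1b^+=b$. For rearrangements $\theta$ of $a$ and $\sigma$ of $b$, set
\[
Z^{n,m}_{\theta,\sigma}(\mathcal S;x,v)=\frac{\Gamma(a)}{\Gamma(\theta)}\,y^{\rho-\theta}\sum_{w\sigma^+=\sigma}\phi_{\theta,w}(y;\varpi^{\rho-\mu}w_1;v),\qquad \Gamma(\theta)=\prod_{i<j,\ \theta_i<\theta_j}\bigl(-\gs(\theta_j-\theta_i)\bigr).
\]
These values determine the parahoric Whittaker functions.

\begin{theorem}\label{thm:B}
Let $\mathcal S^*=\{(-\nu_i,b_i,a_i)\}_i$, and let $N$ be the number of pairs $i<j$ with $\nu_i=\nu_j$ and $(a_i-a_j)(b_i-b_j)>0$. Then
\[
Z^{n,m}_{\theta,\sigma}(\mathcal S;x,v)=(-v)^{\binom r2-N}\,Z^{m,n}_{\sigma,\theta}(\mathcal S^*;x^{-1},v^{-1}).
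\]
\end{theorem}

Thus the Whittaker functional and the parahoric vector change places, and so do $n$ and $m$. The case $m=1$ is \cite[Theorem 1.1]{V}. Theorem \ref{thm:B} is a precise form of the duality anticipated in \cite[Remark 4.12]{BBBG21} and in the introduction of \cite{BBBG20}. A lattice model approach to such a generalization is listed as future work in \cite{GW}.

We now turn to quasi-polynomials. Let $\HH$ be the affine Hecke algebra, with the anti-involution $T_g^\flat=T_{g^{-1}}$. Let $\pi^{qp}$ be its quasi-polynomial representation on $\F[\OO_c]$, where $\OO_c=\Wt c$. Let $\pi^\pm$ be the polynomial representations on $\F[\Lambda]$ with $\pi^\pm(T_i)1=\pm t_i^{\pm1}$, and let $\one^\pm$ be the (anti-)symmetrizer. We write $\gamma_\theta(f)x^\theta$ for the part of $f$ with exponents in $\theta+\Lambda$, and $\iota(x^\lambda)=x^{-\lambda}$. Section \ref{sec:reps} defines explicit monomials $\kappa_c(g)$, a character $\epsilon_c$ of the Hecke algebra of the stabilizer $\Wt_c$, and the corresponding symmetrizer $\one_c$.

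\begin{theorem}\label{thm:C}
Let $c\in\Cb$ be arbitrary. There is a linear bijection $D$ from the (anti-)symmetric quasi-polynomials in $\F[\OO_c]$ onto the polynomials $P\in\F[\Lambda]$ satisfying $\pi^\pm(T_u)P=\epsilon_c(T_u)P$ for all $u\in\Wt_c$, such that
\[
\gamma_{wc}(f)=\kappa_c(w)\,\iota\,\pi^\pm(T_w)Df,\qquad D\bigl(\pi^{qp}(\one^\pm h)x^c\bigr)=\pi^\pm(\one_ch^\flat)1
\]
for all $w\in W^c$ and $h\in\HH$.
\end{theorem}

This removes the restriction on $c$ from \cite[Corollary 7.5]{V} and from the decomposition formulas of \cite[Section 5]{V}. Next let $E^\pm_y(\xi)$ be the (anti-)symmetric quasi-polynomials of \cite{SSV2}. We combine $q$ and the torus parameter into one character $\xi$ of the affine coroot lattice, and call $q$ its level. Let $F_g(\xi)\in\HH$ be the Yang--Baxter element \eqref{eq:F}.

\begin{theorem}\label{thm:D}
Let $\Phi$ be irreducible and $c\in\Cb$. Let $y=gc$ with $g\in\Wa$ as short as possible, and let $\xi$ be as in Section \ref{sec:q}.
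\begin{enumerate}
\item With $\xi^*=(g\xi)^{-1}$, which has level $q^{-1}$, we have
\[
DE^\pm_y(\xi)=\kappa_c(g)^{-1}\,\pi^\pm\bigl(\one_cF_{g^{-1}}(\xi^*)\bigr)1 .
\]
\item Suppose that $\Wt_c=1$, that $y$ is dominant, and that $q$ and the Hecke parameters $\mathbf t$ are indeterminates. For an explicit $\xi$ of level $q$, depending on $y$, the polynomial $DE_y^\pm(\xi)$ is a nonzero multiple of the nonsymmetric Macdonald polynomial $E_{g^{-1}0}(q^{-1},\pm\mathbf t^{\pm1})$.
\end{enumerate}
\end{theorem}

Part (1) answers the question in \cite[Remark 7.8]{V}. It says that the dual polynomial is obtained by running the intertwiner recursion for Macdonald polynomials from the spectral point $\xi^*$ and then symmetrizing. Example \ref{ex:sing} shows that part (2) does not extend to singular $c$.

The idea of using affine parabolic symmetrizers for general $c$ was suggested in \cite{V}. Modules induced from such subalgebras appear in \cite{SSV2,GGK,BP}. See also \cite{GaW} for parahoric subgroups of $G_\Lambda$ in the study of wavefront sets, and \cite{Buc} for dualities of Schur--Weyl type. Our proofs rest on the symmetry of one bilinear form on $\HH$. It is the familiar form on the universal principal series \cite{HKP}, written in the periodic basis of \cite{Lu1,Ram,Go}. The anti-involution $\flat$ plays a similar role in the color-position symmetry of integrable probability \cite{BB,Buf,Gal}. What is new here is the use of this form to exchange a Whittaker functional with a parahoric vector.

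As in \cite{V}, the dualities are identities of Laurent polynomials in which $v$ and the Gauss sums are formal parameters. The $p$-adic meaning of the metaplectic polynomials is quoted from \cite{BBBG20}, under the hypotheses on the cover made there.

\section{Hecke algebras}

\subsection{Root systems and Weyl groups}\label{sec:roots}
Let $E$ be a Euclidean space and $\Phi\subset E^*$ a reduced root system, with simple roots $\alpha_i$ and Weyl group $W$. Let $\Lambda\subset E$ be any lattice that contains the coroot lattice $Q^\vee$ and on which all roots are integral. The group $\Wt=W\ltimes\Lambda$ acts on $E$, with $\tau(\lambda)y=y+\lambda$. We put
\[
\Pi(g)=\{\alpha\in\Phi^+:\bar g\alpha<0\},\qquad |\lambda|=\sum_{\alpha\in\Phi^+}\alpha(\lambda).
\]
A \emph{root hyperplane} is a set $\{\alpha=j\}$ with $\alpha\in\Phi^+$ and $j\in\Z$. Its \emph{positive side} is $\{\alpha>j\}$.

Let $S$ be the set of reflections in the walls of $C^+=\{y:0<\alpha(y)<1\text{ for all }\alpha\in\Phi^+\}$. It consists of the $s_i$ and of the elements $\tau(\varphi^\vee)s_\varphi$, where $\varphi$ is the highest root of an irreducible component. We have $\Wt=\Wa\rtimes\Omega$, where $\Wa=\langle S\rangle$ and $\Omega$ is the stabilizer of $C^+$. The length $\ell(g)$ is the number of root hyperplanes separating $C^+$ from $gC^+$.

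Call $g$ \emph{dominant} if $gC^+$ lies in the dominant chamber. In that case $\ell(wg)=\ell(w)+\ell(g)$ for all $w\in W$. Every $k\in\Wt$ is uniquely $w^{-1}g$ with $w\in W$ and $g$ dominant.

The stabilizer of $c\in\Cb$ is the finite group $\Wt_c=\langle S_c\rangle\rtimes\Omega_c$, where $S_c$ and $\Omega_c$ are the elements of $S$ and $\Omega$ that fix $c$. We regard characters of $\Omega_c$ as characters of $\Wt_c$. Condition \eqref{eq:Wc} says that $wC^+$ is on the positive side of every root hyperplane through $wc$. We have
\begin{equation}\label{eq:decomp}
\Wt=\tau(\Lambda)\,W^c\,\Wt_c .
\end{equation}
Indeed, the alcoves whose closure contains $gc$ are the $g'C^+$ with $g'\in g\langle S_c\rangle$. One of them is on the positive side of all root hyperplanes through $gc$, and for this one $\bar g'\in W^c$.

\subsection{Affine Hecke algebras}
Fix a field $\F$ and parameters $t_\alpha\in\F^\times$ that are constant on $W$-orbits. Write $t_s=t_\alpha$ if $s\in S$ is the reflection in $\{\alpha=j\}$, and $t_i=t_{\alpha_i}$. The algebra $\HH$ has basis $T_g$, $g\in\Wt$, with
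\[
T_gT_{g'}=T_{gg'}\ \text{ if }\ell(gg')=\ell(g)+\ell(g'),\qquad (T_s-t_s)(T_s+t_s^{-1})=0\quad(s\in S).
\]
We write $T_i=T_{s_i}$ and $\overline T_g=T_{g^{-1}}^{-1}$. The map $T_g^\flat=T_{g^{-1}}$ is an anti-involution, and $\overline T_g^{\,\flat}=\overline T_{g^{-1}}$.

Put $x^\lambda=T_{\tau(\lambda)}$ for antidominant $\lambda$, and extend multiplicatively to $\Lambda$. By Bernstein's presentation \cite{Lu2}, the elements $X_g=x^{\lambda_g}T_{\bar g}$ form a basis of $\HH$, and
\begin{equation}\label{eq:cross}
T_ix^\lambda=x^{s_i\lambda}T_i+(t_i-t_i^{-1})\frac{x^{s_i\lambda}-x^\lambda}{x^{\alpha_i^\vee}-1}.
\end{equation}
So $\HH$ is the algebra used in \cite{V}. Set $\ell_\infty(g)=\ell(\bar g)-|\lambda_g|$. Part (1) of the next lemma is the usual alcove walk rule \cite{Ram,Go}.

\begin{lemma}\label{lem:walk}
Let $g\in\Wt$, $s\in S$ and $\omega\in\Omega$.
\begin{enumerate}
\item We have $X_{g\omega}=X_gT_\omega$ and $\ell_\infty(g\omega)=\ell_\infty(g)$. If $gC^+$ is on the positive side of the wall that it shares with $gsC^+$, then $X_{gs}=X_gT_s$ and $\ell_\infty(gs)=\ell_\infty(g)+1$.
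\item If $g$ is dominant and $w\in W$, then $T_w^{-1}X_g=\overline T_{w^{-1}g}$.
\item If $w\in W^c$ and $u\in\Wt_c$, then $X_{wu}=T_wT_u$ and $\ell(w\bar u)-|w\lambda_u|=\ell(w)+\ell(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\lambda$ is antidominant and $w\in W$, then $\ell(\tau(\lambda)w)=-|\lambda|+\ell(w)$. Hence for all sufficiently antidominant $\nu\in\Lambda$,
\[
x^\nu X_g=T_{\tau(\nu)g},\qquad \ell(\tau(\nu)g)=-|\nu|+\ell_\infty(g),
\]
and likewise for $gs$ and $g\omega$. This gives the claim about $\omega$. For such $\nu$, the alcoves $C^+$ and $\tau(\nu)gC^+$ are both on the positive side of the translated wall. So $\ell(\tau(\nu)gs)=\ell(\tau(\nu)g)+1$, which gives the claim about $s$.

(2) A minimal gallery from $C^+$ to $gC^+$ crosses each wall towards its positive side, so $X_g=\overline T_g$ by (1). Now use $\ell(w^{-1}g)=\ell(w)+\ell(g)$.

(3) A reduced expression of $u$ gives a minimal gallery from $wC^+$ to $wuC^+$. All its walls pass through $wc$, so each is crossed from the positive side. Apply (1).
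\end{proof}

\subsection{A symmetric pairing}
Let $(\cdot,\cdot)$ be the bilinear form on $\HH$ for which the basis $X_g$ is orthonormal, and define
\[
\langle h,h'\rangle=\sum_{\lambda\in\Lambda}(h,x^\lambda h')\,x^\lambda\in\F[\Lambda].
\]

\begin{proposition}\label{prop:pair}
For $h,h',a\in\HH$ we have $\langle ha,h'\rangle=\langle h,h'a^\flat\rangle$ and $\langle h',h\rangle=\iota\langle h,h'\rangle$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:walk}(1), right multiplication by $T_\omega$ permutes the basis, so its adjoint is right multiplication by $T_{\omega^{-1}}$. Right multiplication by $T_s$ preserves each plane $\F X_g\oplus\F X_{gs}$. If $gC^+$ is on the positive side, it acts there by the symmetric matrix
\[
\begin{pmatrix}0&1\\1&t_s-t_s^{-1}\end{pmatrix}.
\]
Hence $(ha,h')=(h,h'a^\flat)$ for all $a$, and the first identity follows. The second holds because left multiplication by $x^\lambda$ permutes the basis.
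\end{proof}

\section{Representations and (quasi-)polynomials}\label{sec:reps}

\subsection{Quasi-polynomial representations}
A \emph{parameter system} $\mathbf p$ consists of functions $p_\alpha:\R/\Z\to\F^\times$, depending only on the $W$-orbit of $\alpha\in\Phi$, such that
\[
p_\alpha(0)\in\{t_\alpha,-t_\alpha^{-1}\},\qquad p_\alpha(\eta)p_\alpha(-\eta)=1\quad(\eta\notin\Z).
\]
On the group algebra $\F[E]$, let $\pi(x^\lambda)$ be multiplication by $x^\lambda$, and let
\[
\pi(T_i)x^y=p_{\alpha_i}(\alpha_i(y))\,x^{s_iy}+(t_i-t_i^{-1})\nabla_ix^y,\qquad
\nabla_ix^y=\frac{x^{y-\lfloor\alpha_i(y)\rfloor\alpha_i^\vee}-x^y}{x^{\alpha_i^\vee}-1}.
\]
The choice $p_\alpha(0)=t_\alpha$ and $p_\alpha(\eta)=1$ for $\eta\notin\Z$ gives $\pi^{qp}$. Taking $p_\alpha(0)=\pm t_\alpha^{\pm1}$ and restricting to $\F[\Lambda]$ gives $\pi^\pm$.

Put $\hat p_\alpha(\eta)=p_\alpha(\eta)$ for $0\le\eta<1$, and $\hat p_\alpha(1)=p_\alpha(0)^{-1}$. Then
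\begin{equation}\label{eq:phat}
\hat p_\alpha(\eta)\,\hat p_\alpha(1-\eta)=1\qquad(0\le\eta\le1).
\end{equation}
For $c\in\Cb$ and $g\in\Wt$ define $\kappa_c(g)=\prod_{\alpha\in\Pi(g)}\hat p_\alpha(\alpha(c))$. The following result is essentially in \cite{SSV2}. We include a proof valid in our generality.

\begin{proposition}\label{prop:rep}
These formulas define a representation $\pi$ of $\HH$ on each $\F[\OO_c]$, and
\[
\pi(X_g)x^c=\kappa_c(g)\,x^{gc}\qquad(g\in\Wt).
\]
\end{proposition}

\begin{proof}
Define an $\F[\Lambda]$-linear surjection $P:\HH\to\F[\OO_c]$ by $P(X_g)=\kappa_c(g)x^{gc}$. It suffices to show that $P(T_ih)=\pi(T_i)P(h)$ for all $h$. The operators $\pi(T_i)$ and $\pi(x^\lambda)$ satisfy \eqref{eq:cross}, so we may take $h=T_w$ or $h=T_{s_iw}$, where $w\in W$ and $\ell(s_iw)>\ell(w)$.

Let $y=wc$ and $\eta=\alpha_i(y)\in[0,1]$. Then $\kappa_c(s_iw)=\hat p_{\alpha_i}(\eta)\kappa_c(w)$. Using $p_{\alpha_i}(0)-p_{\alpha_i}(0)^{-1}=t_i-t_i^{-1}$ when $\eta\in\{0,1\}$, we find
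\[
\pi(T_i)x^y=\hat p_{\alpha_i}(\eta)x^{s_iy},\qquad \pi(T_i)x^{s_iy}=\hat p_{\alpha_i}(\eta)^{-1}x^y+(t_i-t_i^{-1})x^{s_iy}.
\]
These match $T_iT_w=T_{s_iw}$ and $T_iT_{s_iw}=T_w+(t_i-t_i^{-1})T_{s_iw}$.
\end{proof}

\subsection{Partial (anti-)symmetrizers}
Let $\HH_c$ be the subalgebra spanned by the $T_u$ with $u\in\Wt_c$.

\begin{lemma}\label{lem:char}
The algebra $\HH_c$ acts on $x^c$ by a character $\epsilon_c$. If $s\in S_c$ is the reflection in $\{\alpha=j\}$, then $\epsilon_c(T_s)=p_\alpha(0)$. If $\omega\in\Omega_c$, then $\epsilon_c(T_\omega)=\kappa_c(\omega)\in\{\pm1\}$.
\end{lemma}

\begin{proof}
The case $s=s_i$ is immediate. Let $s=\tau(\varphi^\vee)s_\varphi$, so that $\varphi(c)=1$ and $X_s=T_s^{-1}$. The map $\alpha\mapsto-s_\varphi\alpha=\varphi-\alpha$ is an involution of $\Pi(s)\setminus\{\varphi\}$ without fixed points. By \eqref{eq:phat} we get $\kappa_c(s)=\hat p_\varphi(1)=p_\varphi(0)^{-1}$, and Proposition \ref{prop:rep} gives the claim.

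For $\omega\in\Omega_c$ we have $X_\omega=T_\omega$, so $\pi(T_\omega)x^c=\kappa_c(\omega)x^c$. For $\alpha\in\Phi^+$, let $\beta$ be the positive root among $\pm\bar\omega\alpha$. Since $\omega$ preserves $C^+$ and fixes $c$, we have $\beta(c)=1-\alpha(c)$ if $\alpha\in\Pi(\omega)$, and $\beta(c)=\alpha(c)$ otherwise. Therefore
\[
\prod_{\beta>0}\hat p_\beta(\beta(c))=\kappa_c(\omega)^{-2}\prod_{\alpha>0}\hat p_\alpha(\alpha(c)),
\]
and $\kappa_c(\omega)^2=1$.
\end{proof}

\begin{definition}
The \emph{partial symmetrizer} attached to $\mathbf p$ and $c$ is $\one_c=\sum_{u\in\Wt_c}\epsilon_c(T_u)T_u$. For $c=0$ and $p_\alpha(0)=\pm t_\alpha^{\pm1}$ it is the (anti-)symmetrizer $\one^\pm$.
\end{definition}

\begin{lemma}\label{lem:symm}
We have $\one_c^\flat=\one_c$, and $\one_c\HH=\{h\in\HH:T_uh=\epsilon_c(T_u)h\text{ for all }u\in\Wt_c\}$. The same holds with left and right exchanged.
\end{lemma}

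\begin{proof}
Lemma \ref{lem:char} gives $\epsilon_c(T_{u^{-1}})=\epsilon_c(T_u)$, hence the first claim. An element $\sum h_uT_u\in\HH_c$ is a left eigenvector with character $\epsilon_c$ if and only if $h_{\omega u}=\epsilon_c(T_\omega)h_u$ for $\omega\in\Omega_c$, and $h_{su}=\epsilon_c(T_s)h_u$ for $s\in S_c$ with $\ell(su)>\ell(u)$. So these eigenvectors are the multiples of $\one_c$. The second claim follows because $\HH$ is a free left $\HH_c$-module, on a set of shortest coset representatives. Applying $\flat$ gives the last claim.
\end{proof}

\subsection{Whittaker functions}\label{sec:whit}
Let $v\in\F^\times$ have a square root $v^{1/2}$. \emph{Gauss sum parameters for $v$} are functions $\gs_\alpha:\R/\Z\to\F^\times$, depending only on the $W$-orbit of $\alpha$, such that $\gs_\alpha(0)=-v$ and $\gs_\alpha(\eta)\gs_\alpha(-\eta)=v$ for $\eta\notin\Z$. The Demazure--Whittaker operators are
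\[
\mathcal T_ix^y=(v-1)\nabla_ix^y+\begin{cases}-x^{s_iy},&\alpha_i(y)\in\Z,\\ \gs_{\alpha_i}(\alpha_i(y))\,x^{s_iy},&\alpha_i(y)\notin\Z.\end{cases}
\]
To relate them to $\pi$, take all $t_\alpha$ equal to $t=-v^{-1/2}$, and put $p_\alpha(0)=t$ and $p_\alpha(\eta)=-t\gs_\alpha(\eta)$ for $\eta\notin\Z$. Then
\begin{equation}\label{eq:dict}
\mathcal T_i=v^{1/2}\pi(T_i),\qquad \kappa_c(g)=t^{\ell(\bar g)}\Gamma_c(g).
\end{equation}
In particular $\mathcal T_w$ is defined for $w\in W$. For $\mu\in E$ and $w,w_1\in W$ set
\[
\phi_w(\mu,w_1)=v^{\ell(w_1)}\,\mathcal T_w\mathcal T_{w_1}^{-1}x^\mu .
\]
We call $(\mu,w_1)$ \emph{admissible} if $\mu$ is dominant and $w_1^{-1}\alpha_i<0$ whenever $\alpha_i(\mu)=0$.

We recall the $p$-adic meaning of these polynomials. Consider an $n$-fold cover of $G$ as in \cite{BBBG20}, with quadratic form $\mathbf Q$ and bilinear form $\mathbf B$ on $L$. In particular $n$ is prime to the residue characteristic and $F$ contains the $2n$-th roots of unity. For a root $\beta$ of $G$ put $m(\beta)=n/\gcd(n,\mathbf Q(\beta^\vee))$, and let
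\[
\Phi=\{\beta/m(\beta)\},\qquad \Lambda=\{\lambda\in L:\mathbf B(\lambda,L)\subseteq n\Z\}.
\]
Let $\rho\in E=L\otimes\R$ take the value $1$ on the simple roots of $G$. For $\alpha=\beta/m(\beta)$ and $j\in\Z$, let $\gs_\alpha(j/m(\beta))$ be the normalized Gauss sum of index $j\mathbf Q(\beta^\vee)$. The other values of $\gs_\alpha$ play no role, and our proofs are valid for either sign convention for the index. Then $x^{-\rho}\mathcal T_ix^\rho$ are the metaplectic Demazure--Whittaker operators of \cite{CGP,PP,BBBG20}, in the normalization of \cite{BBBG20}.

The Iwahori Whittaker functions $\phi_{\theta,w}$ of the cover are determined by their values at $\varpi^{\rho-\mu}w_1$, where $\mu\in\rho+L$ and $w_1\in W$. By \cite[Section 3]{BBBG20}, these values vanish unless $(\mu,w_1)$ is admissible, and in that case
\begin{equation}\label{eq:BBBG}
x^{\rho-\theta}\,\phi_{\theta,w}(x;\varpi^{\rho-\mu}w_1;v)=\gamma_\theta\,\phi_w(\mu,w_1).
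\end{equation}
Here $\theta$ is indexed as in \cite[Section 3.5]{V}. The case $n=1$ is \cite[Corollary 3.9]{BBBG19}. The spherical Whittaker functions are $\tilde\phi^o_\theta=\sum_w\phi_{\theta,w}$.

\begin{definition}\label{def:psi}
For $d\in\Cb$, a character $\chi$ of $\Omega_d$, and $w\in W^d$, set
\[
\psi^{d,\chi}_w(\mu,w_1)=\sum_{u\in\Wt_d}\chi(u)\,v^{-|w\lambda_u|/2}\,x^{w\lambda_u}\,\phi_{w\bar u}(\mu,w_1).
\]
\end{definition}

If $\Wt_d\subseteq W$, this is $\sum_{u\in\Wt_d}\phi_{wu}(\mu,w_1)$. By \eqref{eq:BBBG}, its components are then the metaplectic Whittaker functions for the standard parahoric subgroup of type $\Wt_d$. For general $d$ and $\mu\in\Lambda$ it involves no Gauss sums, and it has the following meaning.

Let $B=TU$ be the Borel subgroup of $G_\Lambda(F)$, and let $U^-$ be opposite to $U$. Let $I$ be the Iwahori subgroup fixing $C^+$; it is the preimage in $G_\Lambda(\mathfrak o)$ of the opposite Borel subgroup modulo $\mathfrak p$. Then $K_d=\bigsqcup_{u\in\Wt_d}IuI$, and $\chi$ is a character of $K_d$. Consider the principal series of smooth functions with $f(bg)=v^{|\lambda|/2}x^{-\lambda}f(g)$ for $b\in\varpi^\lambda T(\mathfrak o)U$. Let $f^{d,\chi}_w$ be the vector supported on $BwK_d$ with $f^{d,\chi}_w(wk)=\chi(k)$ for $k\in K_d$. It is well defined, because the compact group $B\cap wK_dw^{-1}$ lies in $T(\mathfrak o)U$ and hence in the parahoric subgroup of $wd$. Let $\Psi$ be a character of $U^-$ that is trivial on $\mathfrak p$ and nontrivial on $\mathfrak o$ in each simple root subgroup, and give $U^-(\mathfrak o)$ volume $1$.

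\begin{proposition}\label{prop:padic}
For $\mu\in\Lambda$ and admissible $(\mu,w_1)$,
\[
\psi^{d,\chi}_w(\mu,w_1)=v^{-|\mu|/2}\int_{U^-}f^{d,\chi}_w(u\varpi^{-\mu}w_1)\,\Psi(u)^{-1}\,du .
\]
\end{proposition}

The integral is defined by analytic continuation in $x$. This is the value denoted by $\psi^{d,\chi}_w(x;\varpi^{-\mu}w_1;v)$ in the introduction.

\begin{proof}
Let $f_w$ be the $I$-fixed vector supported on $BwI$ with $f_w(w)=1$. Let $\varrho$ be half the sum of the positive coroots of $\Phi$. If $\varrho\notin\Lambda$, work in $G_\Lambda\rtimes\mathbb G_m$, with $\mathbb G_m$ acting through $\varrho$. The character $\Psi_0(u)=\Psi(\varpi^{-\varrho}u\varpi^{\varrho})$ has conductor $\mathfrak o$, so \cite[Corollary 3.9]{BBBG19} gives
\[
x^{-\varrho}\phi_w(\mu,w_1)=v^{-|\mu-\varrho|/2}\int_{U^-}f_w(u\varpi^{\varrho-\mu}w_1)\Psi_0(u)^{-1}du .
\]
Substitute $u\mapsto\varpi^\varrho u\varpi^{-\varrho}$, which multiplies the measure by $v^{-|\varrho|}$. We obtain the formula of the proposition with $\phi_w$ and $f_w$ in place of $\psi_w^{d,\chi}$ and $f_w^{d,\chi}$.

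Now $f=f^{d,\chi}_w$ is $I$-fixed, so $f=\sum_{w'\in W}f(w')f_{w'}$. By the Iwasawa decomposition, $w'\in BwK_d$ if and only if $w'=w\bar u$ for some $u\in\Wt_d$, and this $u$ is unique. Since $wu=\tau(w\lambda_u)w\bar u$, we have $\chi(u)=v^{|w\lambda_u|/2}x^{-w\lambda_u}f(w\bar u)$. So $f(w\bar u)$ is the coefficient in Definition \ref{def:psi}.
\end{proof}

\begin{lemma}\label{lem:psi}
With $\pi$ as in \eqref{eq:dict},
\[
\psi^{d,\chi}_w(\mu,w_1)=v^{(\ell(w)+\ell(w_1))/2}\,\pi\Bigl(T_w\Bigl(\sum_{u\in\Wt_d}\chi(u)v^{\ell(u)/2}T_u\Bigr)T_{w_1}^{-1}\Bigr)x^\mu .
\]
The function $\psi_w^{d,\chi}$ is unchanged if we replace $v^{1/2}$ by $-v^{1/2}$ and $\chi(\omega)$ by $(-1)^{\ell(\bar\omega)}\chi(\omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dict}, $\phi_{w\bar u}(\mu,w_1)=v^{(\ell(w\bar u)+\ell(w_1))/2}\pi(T_{w\bar u}T_{w_1}^{-1})x^\mu$. Since $x^{w\lambda_u}T_{w\bar u}=X_{wu}$, the formula follows from Lemma \ref{lem:walk}(3). That lemma also gives $(-1)^{|w\lambda_u|}=(-1)^{\ell(\bar u)-\ell(u)}$. The right side is the character of $\Wt_d$ that is trivial on $S_d$ and equal to $(-1)^{\ell(\bar\omega)}$ on $\Omega_d$. This proves the last claim.
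\end{proof}

\section{Matrix coefficients and quasi-polynomial duality}

We first show that the coefficient functions $\gamma_\theta$ are pairings with partial symmetrizers. By \eqref{eq:decomp}, an element of $\F[\OO_c]$ is determined by its coefficients $\gamma_{wc}$ with $w\in W^c$.

\begin{proposition}\label{prop:coeff}
The map $j_c(\pi(h)x^c)=h\one_c$ is a well-defined isomorphism $\F[\OO_c]\to\HH\one_c$ of left $\HH$-modules. For $f\in\F[\OO_c]$ and $w\in W^c$,
\[
\gamma_{wc}(f)=\kappa_c(w)\,\langle j_c(f),T_w\rangle .
\]
\end{proposition}

\begin{proof}
The elements of $\Wt$ that send $c$ to $\lambda+wc$ are the $\tau(\lambda)wu$ with $u\in\Wt_c$. By Lemmas \ref{lem:walk}(3) and \ref{lem:char},
\[
X_{\tau(\lambda)wu}=x^\lambda T_wT_u,\qquad \pi(x^\lambda T_wT_u)x^c=\epsilon_c(T_u)\kappa_c(w)\,x^{\lambda+wc}.
\]
Expand $h$ in the basis $X_g$ and apply Proposition \ref{prop:rep}. The coefficient of $x^{\lambda+wc}$ in $\pi(h)x^c$ is then $\kappa_c(w)(h,x^\lambda T_w\one_c)$. Since $\one_c^\flat=\one_c$, Proposition \ref{prop:pair} gives
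\begin{equation}\label{eq:coeff}
\gamma_{wc}(\pi(h)x^c)=\kappa_c(w)\langle h\one_c,T_w\rangle .
\end{equation}
So $h\one_c=0$ implies $\pi(h)x^c=0$. Conversely, suppose that $\pi(h)x^c=0$. For $w\in W^c$ and $u\in\Wt_c$ we have
\[
\langle h\one_c,T_wT_u\rangle=\langle h\one_cT_{u^{-1}},T_w\rangle=\epsilon_c(T_u)\langle h\one_c,T_w\rangle=0 .
\]
By \eqref{eq:decomp}, $h\one_c$ is orthogonal to every $X_g$, so it is zero. Thus $j_c$ is an isomorphism, and \eqref{eq:coeff} is the stated formula.
\end{proof}

Let $\mathbf p'$ be a second parameter system for the same algebra $\HH$, and mark the objects attached to it with a prime. For $c,d\in\Cb$ define
\begin{align*}
V_{c,d}&=\{f\in\F[\OO_c]:\pi(T_u)f=\epsilon'_d(T_u)f\text{ for all }u\in\Wt_d\},\\
V'_{d,c}&=\{f\in\F[\OO_d]:\pi'(T_u)f=\epsilon_c(T_u)f\text{ for all }u\in\Wt_c\}.
\end{align*}

\begin{theorem}\label{thm:master}
There is a linear bijection $D:V_{c,d}\to V'_{d,c}$ such that, for $h\in\HH$, $f\in V_{c,d}$, $w\in W^c$ and $w'\in W^d$,
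\begin{gather}
D\bigl(\pi(\one'_dh)x^c\bigr)=\pi'(\one_ch^\flat)x^d,\label{eq:D1}\\
\kappa_c(w)^{-1}\,\gamma_{wc}\bigl(\pi(T_{w'})f\bigr)=\kappa'_d(w')^{-1}\,\iota\,\gamma_{w'd}\bigl(\pi'(T_w)Df\bigr).\label{eq:D2}
\end{gather}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:coeff} and Lemma \ref{lem:symm},
\[
j_c(V_{c,d})=\one'_d\HH\cap\HH\one_c,\qquad j'_d(V'_{d,c})=\one_c\HH\cap\HH\one'_d .
\]
These two spaces are exchanged by $\flat$, so we may define $D$ by $j'_d(Df)=j_c(f)^\flat$. Then \eqref{eq:D1} is the identity $(\one'_dh\one_c)^\flat=\one_ch^\flat\one'_d$. By Proposition \ref{prop:pair},
\[
\langle T_{w'}j_c(f),T_w\rangle=\langle T_{w'},T_wj_c(f)^\flat\rangle=\iota\langle T_wj'_d(Df),T_{w'}\rangle .
\]
By Proposition \ref{prop:coeff}, this is \eqref{eq:D2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $\pi=\pi^{qp}$, $d=0$ and $p'_\alpha(0)=\pm t_\alpha^{\pm1}$ in Theorem \ref{thm:master}. Then $\OO_d=\Lambda$, $W^d=\{1\}$, $\one'_d=\one^\pm$ and $\pi'=\pi^\pm$.
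\end{proof}

\begin{remark}
For any $y=gc$, the choice $h=X_g$ gives the decomposition formula
\[
\gamma_{wc}\bigl(\pi^{qp}(\one^\pm)x^y\bigr)=\frac{\kappa_c(w)}{\kappa_c(g)}\,\iota\,\pi^\pm(T_w\one_cX_g^\flat)1 .
\]
Here $X_g^\flat=T_{\bar g^{-1}}T_{w_0}^{-1}x^{-w_0\lambda_g}T_{w_0}$, because $T_{w_0}T_{\tau(-\lambda)}=T_{\tau(-w_0\lambda)}T_{w_0}$ for antidominant $\lambda$. When $\Wt_c\subseteq W$, this is equivalent to the formula of \cite[Section 5]{V}. In that case the bijection of \cite[Corollary 7.5]{V} is read off from a single coefficient $\gamma_{wc}$, so it differs from $D$ by a fixed invertible operator.
\end{remark}

\section{Parahoric-metaplectic duality}

We now apply Theorem \ref{thm:master} with $h=\overline T_k$. For $k\in\Wt$ write
\begin{equation}\label{eq:k}
k=w_1^{-1}g_1,\qquad k^{-1}=w_2^{-1}g_2\qquad(w_1,w_2\in W,\ \ g_1,g_2\text{ dominant}),
\end{equation}
and put $e(k)=|\Phi^+|-\#\{\alpha\in\Phi^+:\alpha(\lambda_k)=0,\ \bar k^{-1}\alpha>0\}$.

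Let $\gs$ and $\gs'$ be Gauss sum parameters for $v$ and for $v'=v^{-1}$. Let $\psi,\Gamma$ be formed from $(v,\gs)$, and $\psi',\Gamma'$ from $(v',\gs')$.

\begin{theorem}\label{thm:main}
Let $c,d\in\Cb$. The formulas
\[
\chi(\omega)=v'^{\,\ell(\bar\omega)/2}\,\Gamma_c(\omega),\qquad \chi'(\omega)=v^{\ell(\bar\omega)/2}\,\Gamma'_d(\omega)
\]
define $\{\pm1\}$-valued characters of $\Omega_c$ and $\Omega_d$ respectively. For all $k\in\Wt$, $w\in W^c$ and $w'\in W^d$,
\begin{equation}\label{eq:main}
\frac{\Gamma_c(g_1)}{\Gamma_c(w)}\;\gamma_{wc}\,\psi^{d,\chi'}_{w'}(g_1c,w_1)=(-v)^{e(k)}\,\frac{\Gamma'_d(g_2)}{\Gamma'_d(w')}\;\iota\,\gamma_{w'd}\,\psi'^{\,c,\chi}_w(g_2d,w_2).
\end{equation}
If $k$ has maximal length in $\Wt_dk\Wt_c$, then both $(g_1c,w_1)$ and $(g_2d,w_2)$ are admissible.
\end{theorem}

\begin{lemma}\label{lem:e}
In the notation of \eqref{eq:k}:
\begin{enumerate}
\item $\ell(w_1)+\ell(\bar g_2)=e(k)=\ell(w_2)+\ell(\bar g_1)$.
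\item If $k$ has maximal length in $k\Wt_c$, then $(g_1c,w_1)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha\in\Phi^+$. We have $w_1\alpha<0$ if and only if $\alpha$ is negative on $kC^+$. This means that $\alpha(\lambda_k)<0$, or that $\alpha(\lambda_k)=0$ and $\bar k^{-1}\alpha<0$. Next, $\bar g_2=w_2\bar k^{-1}$, so $\bar g_2\alpha<0$ if and only if $\bar k^{-1}\alpha$ is negative on $k^{-1}C^+$. Since $(\bar k^{-1}\alpha)(k^{-1}y)=\alpha(y)-\alpha(\lambda_k)$, this means that $\alpha(\lambda_k)>0$. Adding the two counts gives the first equality. The map $\alpha\mapsto\bar k^{-1}\alpha$ shows that $e(k)=e(k^{-1})$, which gives the second.

(2) The point $g_1c$ is dominant. If $\alpha_i(g_1c)=0$, then $w_1^{-1}s_ig_1$ lies in $k\Wt_c$ and has length $\ell(s_iw_1)+\ell(g_1)$. Maximality forces $\ell(s_iw_1)<\ell(w_1)$, that is, $w_1^{-1}\alpha_i<0$.
\end{proof}

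\begin{proof}[Proof of Theorem \ref{thm:main}]
By the last part of Lemma \ref{lem:psi}, the statement does not depend on the choices of $v^{1/2}$ and $v'^{1/2}$. Choose them with product $-1$, and put $t'=v^{1/2}$ and $t=v'^{1/2}$. Then $t=-v^{-1/2}$ and $t'=-v'^{-1/2}=-t^{-1}$. So the two parameter systems given by \eqref{eq:dict} belong to the same algebra $\HH$, with $p_\alpha(0)=t$ and $p'_\alpha(0)=t'$. Moreover
\[
\kappa_c(g)=t^{\ell(\bar g)}\Gamma_c(g),\qquad \kappa'_d(g)=t'^{\,\ell(\bar g)}\Gamma'_d(g).
\]
Thus $\chi$ and $\chi'$ are the restrictions of $\kappa_c$ and $\kappa'_d$, and they are $\{\pm1\}$-valued characters by Lemma \ref{lem:char}. The same lemma gives
\[
\sum_{u\in\Wt_d}\chi'(u)v^{\ell(u)/2}T_u=\one'_d,\qquad \sum_{u\in\Wt_c}\chi(u)v'^{\,\ell(u)/2}T_u=\one_c .
\]

Let $f=\pi(\one'_d\overline T_k)x^c$, so that $Df=\pi'(\one_c\overline T_{k^{-1}})x^d$ by \eqref{eq:D1}. By Proposition \ref{prop:rep} and Lemma \ref{lem:walk}(2), we have $\pi(T_{w_1}^{-1})x^{g_1c}=\kappa_c(g_1)^{-1}\pi(\overline T_k)x^c$, and similarly for $k^{-1}$. Lemma \ref{lem:psi} now gives
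\begin{align*}
\psi^{d,\chi'}_{w'}(g_1c,w_1)&=t'^{\,\ell(w')+\ell(w_1)}\,\kappa_c(g_1)^{-1}\,\pi(T_{w'})f,\\
\psi'^{\,c,\chi}_w(g_2d,w_2)&=t^{\ell(w)+\ell(w_2)}\,\kappa'_d(g_2)^{-1}\,\pi'(T_w)Df .
\end{align*}
Let $M$ be the common value of the two sides of \eqref{eq:D2}, multiplied by $t^{\ell(w)}t'^{\,\ell(w')}$. The left side of \eqref{eq:main} equals $t'^{\,\ell(w_1)}t^{-\ell(\bar g_1)}M$. The right side equals $(-v)^{e(k)}t^{\ell(w_2)}t'^{-\ell(\bar g_2)}M$. These agree by Lemma \ref{lem:e}(1), since $t'/t=-v$. The last claim is Lemma \ref{lem:e}(2), applied to $k$ and to $k^{-1}$.
\end{proof}

\begin{remark}
Every admissible pair has the form $(g_1c,w_1)$ for some $c$ and $k$. Moving $k$ within $\Wt_dk\Wt_c$ multiplies $f$ by a nonzero scalar, so the $k$ of maximal length account for all values.

When $\Wt_c$ and $\Wt_d$ lie in $W$, both sides of \eqref{eq:main} are given by the formula for standard metaplectic parahoric Whittaker functions. When $d=0$, Proposition \ref{prop:padic} interprets the right side for every $c$. In the remaining cases, a non-standard $\psi$ on a nontrivial cover means the combination of Iwahori Whittaker functions in Definition \ref{def:psi}. We do not identify it with the Whittaker function of a vector fixed by a larger subgroup of the cover.
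\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{eq:BBBG}, the left side is $\gamma_\theta\sum_w\mathcal T_wx^\mu$. The sum lies in $\F[\OO_c]$, so the vanishing statement follows from \eqref{eq:decomp}.

Since $\mu$ is strictly dominant, $g$ is dominant, and so is $\nu=-w_0\lambda_g$. Apply Theorem \ref{thm:main} with $d=0$, $w'=1$, $k=w_0g$ and $v'^{1/2}=v^{-1/2}$. Then $w_1=w_0$, $g_1=g$ and $g_2=\tau(\nu)$, so $e(k)=\ell(w_0)$ and $\Gamma'_0=1$. The pair $(\nu,w_2)$ is admissible by Lemma \ref{lem:e}(2), because $k^{-1}$ is longest in $k^{-1}W$. Finally $(\sum_w\mathcal T_w)\mathcal T_i=v\sum_w\mathcal T_w$, so $\psi^{0,1}_1(\mu,w_0)=\sum_w\mathcal T_wx^\mu$. With Proposition \ref{prop:padic}, equation \eqref{eq:main} becomes the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Rescale the two covers by $1/n$ and $1/m$, so that $\Lambda=\Z^r$ for both. Take $c=\theta^+/n$ and $d=\sigma^+/m$. Their entries lie in $[0,1)$, so $\Wt_c$ and $\Wt_d$ are the stabilizers of $\theta^+$ and $\sigma^+$ in $S_r$. Choose $w\in W^c$ and $w'\in W^d$ with $w\theta^+=\theta$ and $w'\sigma^+=\sigma$. Note that $\Gamma_c(g)=\Gamma(\bar g\theta^+)$ for all $g$.

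Attach to $k\in\Wt$ the multiset of triples $\bigl((\lambda_k)_i,(\bar k\theta^+)_i,\sigma^+_i\bigr)$. It depends only on $\Wt_dk\Wt_c$. Choose $k$ whose multiset is $\mathcal S$, of maximal length in its double coset. With the roles of $\theta$ and $\sigma$ exchanged, the multiset of $k^{-1}$ is $\mathcal S^*$.

In the notation of \eqref{eq:k}, the vectors $\lambda_{g_1}$, $\bar g_1\theta^+$ and $w_1\sigma^+$ also list $\mathcal S$. Since $(g_1c,w_1)$ is admissible, they list it in the order prescribed in the introduction, and $g_1c=\mu/n$. By maximality of $k$, the element $w_1$ is longest in $w_1\Wt_d$. So the left side of \eqref{eq:main} is $Z^{n,m}_{\theta,\sigma}(\mathcal S;x,v)$. In the same way, the right side is $(-v)^{e(k)}Z^{m,n}_{\sigma,\theta}(\mathcal S^*;x^{-1},v^{-1})$.

It remains to show that $e(k)=\binom r2-N$. Let $\alpha=e_i-e_j$ with $i<j$, and suppose that $\alpha(\lambda_k)=0$ and $\bar k^{-1}\alpha>0$. Then $\sigma^+_i\ge\sigma^+_j$ and $(\bar k\theta^+)_i\ge(\bar k\theta^+)_j$. If either were an equality, then $s_\alpha k=ks_{\bar k^{-1}\alpha}$ would lie in the double coset. It would also be longer than $k$, because $\alpha$ is positive on $kC^+$. So both inequalities are strict, and the pair is counted by $N$. Conversely, every pair counted by $N$ gives such a root.
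\end{proof}

\begin{example}
Consider the double cover of $SL_2$, with positive root $\beta$ and $\mathbf Q(\beta^\vee)=1$. Then $\Phi=\{\pm\beta/2\}$, $\Lambda=\Z\beta^\vee$ and $G_\Lambda=PGL_2$. Every $\mu$ lies in the orbit of the midpoint $c=\beta^\vee/2$ of the alcove. So $K_c$ is the normalizer of $I$, and $\Omega_c$ is generated by $\omega=\tau(\beta^\vee)s$. We have $\chi(\omega)=-v^{-1/2}\gs(\frac12)$.

For $\mu=c$ and $g=w=1$ we get $\nu=0$, $w_2=s$ and $\psi^{c,\chi}_1(0,s)=-v+\chi(\omega)v^{1/2}x^{\beta^\vee}$. Inverting $x$ and $v$ with $\chi$ fixed, and multiplying by $-v$, gives $1+\gs(\frac12)x^{-\beta^\vee}$. This is indeed $\gamma_c(x^c+\mathcal T_sx^c)$.
\end{example}

\section{Duality at the $q$-level}\label{sec:q}

In this section $\Phi$ is irreducible, $\F$ has characteristic zero, $q\in\F^\times$ is not a root of unity, and $\pi=\pi^{qp}$. Write $S=\{s_0,\dots,s_r\}$ and $T_j=T_{s_j}$, so that $T_0=T_{s_\varphi}^{-1}x^{-\varphi^\vee}$. The group $\Wa$ acts on the affine coroot lattice $\widehat Q^\vee=\bigoplus_{j=0}^r\Z\alpha_j^\vee$ and fixes $K=\alpha_0^\vee+\varphi^\vee$. It acts on characters by $(g\xi)^\beta=\xi^{g^{-1}\beta}$. The \emph{level} of $\xi$ is $\xi^K$.

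We use the following facts from \cite[Theorems 1.1--1.3]{SSV2}. Let $c\in\Cb$, and let $\xi$ be a character of level $q$ with $\xi^{\alpha_j^\vee}=t_j^{-2}$ for all $s_j\in S_c$. It is the torus parameter of \cite{SSV2} multiplied by a fixed monomial in the $t_j$. Then $\F[\Wa c]$ carries commuting operators $Z^\beta$, $\beta\in\widehat Q^\vee$, namely $Z^\beta=Y^{-\beta}$ for $\beta\in Q^\vee$ and $Z^K=q$. They satisfy
\begin{equation}\label{eq:Z}
Z^\beta x^c=\xi^\beta x^c,\qquad Z^\beta\pi(T_j)-\pi(T_j)Z^{s_j\beta}=(t_j-t_j^{-1})\frac{Z^\beta-Z^{s_j\beta}}{1-Z^{\alpha_j^\vee}} .
\end{equation}
The second relation is the cross relation of the double affine Hecke algebra, transformed by the duality anti-involution.

Order $\Wa c$ by the Bruhat order on shortest coset representatives. We assume that $\xi$ is generic in the sense of \cite{SSV2}; for $c\in C^+$ this means that its stabilizer in $\Wa$ is trivial. Then for each $y\in\Wa c$ there is a unique joint eigenfunction $E_y(\xi)=x^y+\text{lower terms}$, and the eigenvalues are pairwise distinct. By definition, $E^\pm_y(\xi)=\pi(\one^\pm)E_y(\xi)$. For $c=0$ the character $\xi=\xi_0(q,\mathbf t)$ is determined by $q$ and $\mathbf t$, and the eigenfunctions are the nonsymmetric Macdonald polynomials $E_\lambda(q,\mathbf t)$.

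For a reduced expression $g=s_{j_1}\cdots s_{j_l}$, put $\beta_i=s_{j_l}\cdots s_{j_{i+1}}\alpha_{j_i}^\vee$ and
\begin{equation}\label{eq:F}
F_g(\xi)=R_{j_1}(\xi^{\beta_1})\cdots R_{j_l}(\xi^{\beta_l}),\qquad R_j(\zeta)=T_j-\frac{t_j-t_j^{-1}}{1-\zeta}.
\end{equation}
These are the Yang--Baxter elements of \cite{Ch,LLT}. For $g^{-1}$ we always use the reversed expression. The next lemma is the intertwiner construction of \cite{Ch,SSV2} in our normalization.

\begin{lemma}\label{lem:E}
If $g\in\Wa$ is shortest with $gc=y$, then $F_g(\xi)$ is defined, $\pi(F_g(\xi))x^c=\kappa_c(g)E_y(\xi)$, and $E_y(\xi)$ has eigenvalue $g\xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:walk}(1), any product $(T_{j_1}+a_1)\cdots(T_{j_l}+a_l)$ with $a_i\in\F$ lies in $X_g+\sum_{g''<g}\F X_{g''}$. So it sends $x^c$ to $\kappa_c(g)x^y$ plus lower terms.

We use induction on $l$. Write $g=s_jg'$ with $j=j_1$, and let $E'=\pi(F_{g'}(\xi))x^c$. It is an eigenfunction with eigenvalue $\xi'=g'\xi$, and $\xi'^{\,\alpha_j^\vee}=\xi^{\beta_1}$. Suppose that this number is $1$. Then \eqref{eq:Z} makes $\pi(T_j)E'$ a generalized eigenfunction for $\xi'$, hence a multiple of $E'$. This is impossible, since its leading term is a nonzero multiple of $x^y$. So $R_j(\xi^{\beta_1})$ is defined. By \eqref{eq:Z} it sends $E'$ to an eigenfunction with eigenvalue $s_j\xi'$, and the uniqueness of $E_y(\xi)$ completes the proof.
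\end{proof}

\begin{lemma}\label{lem:Fflat}
We have $F_g(\xi)^\flat=F_{g^{-1}}(\xi^*)$, where $\xi^*=(g\xi)^{-1}$.
\end{lemma}

\begin{proof}
The anti-involution fixes each factor and reverses their order. In the reversed expression, the coroot attached to the letter $s_{j_i}$ is $s_{j_1}\cdots s_{j_{i-1}}\alpha_{j_i}^\vee=-g\beta_i$. Finally $(\xi^*)^{-g\beta_i}=\xi^{\beta_i}$.
\end{proof}

Together with \eqref{eq:D1}, this gives a symmetric duality for arbitrary $c$ and $d$:
\begin{equation}\label{eq:qdual}
D\bigl(\pi(\one'_dF_g(\xi))x^c\bigr)=\pi'\bigl(\one_cF_{g^{-1}}(\xi^*)\bigr)x^d .
\end{equation}
It holds for every character $\xi$ at which $F_g(\xi)$ is defined.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Part (1) is \eqref{eq:qdual} with $d=0$, combined with Lemma \ref{lem:E}.

For part (2), let $\xi_0=\xi_0(q^{-1},\pm\mathbf t^{\pm1})$ and take $\xi=g^{-1}(\xi_0^{-1})$. This character has level $q$, and $\xi^*=\xi_0$. Since $q$ and $\mathbf t$ are indeterminates, $\xi_0$ has trivial stabilizer in $\Wa$, so $\xi$ is generic. Since $c\in C^+$ and $y$ is dominant, $g$ is dominant. Hence $g^{-1}$ is the shortest element of $\Wa$ sending $0$ to $g^{-1}0$. The elements $R_j(\zeta)$ do not change when $\mathbf t$ is replaced by $-\mathbf t^{-1}$. So Lemma \ref{lem:E}, applied at the point $0$, shows that $\pi^\pm(F_{g^{-1}}(\xi_0))1$ is a nonzero multiple of $E_{g^{-1}0}(q^{-1},\pm\mathbf t^{\pm1})$. Since $\one_c=1$, the claim follows from part (1).
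\end{proof}

\begin{remark}
Theorems \ref{thm:C} and \ref{thm:D} give every coefficient $\gamma_\theta$ of $E^\pm_y(\xi)$. Since $\gamma_\theta\iota=\iota\gamma_{-\theta}$, they also cover the variant of $E^+_y$ with $x$ and $\mathbf t$ inverted, for which the question in \cite{V} is phrased.

When all $\xi^{\beta_i}$ tend to $\infty$, or all tend to $0$, the element $F_g(\xi)$ tends to $T_g$ or to $\overline T_g$. Thus the passage from $\xi$ to $\xi^*$ is invisible in the limit. This explains why limits of Macdonald polynomials with prescribed symmetry appear in \cite{V}.
\end{remark}

For singular $c$ one might hope that some $\xi$ makes $DE^+_y(\xi)$ proportional to the Macdonald polynomial with prescribed symmetry $\pi^+(\one_c)E_{g^{-1}0}(q^{\pm1},\mathbf t)$. This fails in general.

\begin{example}\label{ex:sing}
Let $\Phi$ be of type $A_2$ and $\Lambda=Q^\vee$, and let $q,t$ be indeterminates. Take $S_c=\{s_1\}$ and $g=s_0s_2$, so that $g^{-1}0=\alpha_1^\vee$. Put $b=t-t^{-1}$ and $P(\zeta_1,\zeta_2)=\pi^+\bigl(\one_cR_2(\zeta_2)R_0(\zeta_1)\bigr)1$. Using $\pi^+(T_0^{-1})1=t^3x^{\varphi^\vee}$, we compute
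\[
P(\zeta_1,\zeta_2)=t^2\bigl(x^{\alpha_1^\vee}+x^{-\alpha_1^\vee}+1-t^2\bigr)-\frac{t^3b}{1-\zeta_2}\bigl(x^{\varphi^\vee}+x^{\alpha_2^\vee}\bigr)+(1+t^2)\,\frac{b\,\zeta_1}{\zeta_1-1}\cdot\frac{t^{-1}-t\zeta_2}{1-\zeta_2}.
\]
So the line spanned by $P$ determines $\zeta_2$, and it also determines $\zeta_1$ if $\zeta_2\ne t^{-2}$.

By Theorem \ref{thm:D}(1), $DE^+_{gc}(\xi)$ is proportional to $P(qt^2,\xi^{\alpha_2^\vee})$. By Lemma \ref{lem:E}, $\pi^+(\one_c)E_{\alpha_1^\vee}(q',t)$ is proportional to $P(q't^4,q't^2)$. For $q'=q^{\pm1}$ we have $q't^2\neq t^{-2}$ and $qt^2\ne q't^4$. Hence no choice of $\xi$ makes the two polynomials proportional.
\end{example}

\begin{thebibliography}{BBBG21}

\bibitem[BB]{BB} A. Borodin, A. Bufetov, \emph{Color-position symmetry in interacting particle systems}, Ann. Probab. 49 (2021).

\bibitem[BBBG19]{BBBG19} B. Brubaker, V. Buciumas, D. Bump, H. P. A. Gustafsson, \emph{Colored vertex models and Iwahori Whittaker functions}, arXiv:1906.04140.

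\bibitem[BBBG20]{BBBG20} B. Brubaker, V. Buciumas, D. Bump, H. P. A. Gustafsson, \emph{Metaplectic Iwahori Whittaker functions and supersymmetric lattice models}, arXiv:2012.15778.

\bibitem[BBBG21]{BBBG21} B. Brubaker, V. Buciumas, D. Bump, H. P. A. Gustafsson, \emph{Iwahori-metaplectic duality}, arXiv:2112.14670.

\bibitem[Buc]{Buc} V. Buciumas, \emph{Quantum and $\imath$quantum dualities for metaplectic Gelfand--Graev spaces}, arXiv:2612.16767.

\bibitem[BP]{BP} V. Buciumas, M. M. Patnaik, \emph{Metaplectic covers of $p$-adic groups and quantum groups at roots of unity}, arXiv:2211.03724.

\bibitem[Buf]{Buf} A. Bufetov, \emph{Interacting particle systems and random walks on Hecke algebras}, arXiv:2003.02730.

\bibitem[Ch]{Ch} I. Cherednik, \emph{Intertwining operators of double affine Hecke algebras}, Selecta Math. 3 (1997), 459--495.

\bibitem[CGP]{CGP} G. Chinta, P. E. Gunnells, A. Pusk\'as, \emph{Metaplectic Demazure operators and Whittaker functions}, arXiv:1408.5394.

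\bibitem[Gal]{Gal} P. Galashin, \emph{Symmetries of stochastic colored vertex models}, Ann. Probab. 49 (2021).

\bibitem[GGK]{GGK} F. Gao, N. Gurevich, E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, arXiv:2204.13053.

\bibitem[GaW]{GaW} F. Gao, R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.

\bibitem[Go]{Go} U. G\"ortz, \emph{Alcove walks and nearby cycles on affine flag manifolds}, J. Algebraic Combin. 26 (2007).

\bibitem[GW]{GW} H. P. A. Gustafsson, C. Westerlund, \emph{The Sch\"utzenberger involution and colored lattice models}, arXiv:2505.07806.

\bibitem[HKP]{HKP} T. Haines, R. Kottwitz, A. Prasad, \emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. 25 (2010).

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc, J.-Y. Thibon, \emph{Flag varieties and the Yang--Baxter equation}, Lett. Math. Phys. 40 (1997).

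\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. 37 (1980).

\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. 2 (1989).

\bibitem[PP]{PP} M. M. Patnaik, A. Pusk\'as, \emph{On Iwahori-Whittaker functions for metaplectic groups}, arXiv:1509.01594.

\bibitem[Ram]{Ram} A. Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, Pure Appl. Math. Q. 2 (2006).

\bibitem[SSV2]{SSV2} S. Sahi, J. Stokman, V. Venkateswaran, \emph{Quasi-polynomial representations of double affine Hecke algebras}, arXiv:2204.13729.

\bibitem[V]{V} V. Venkateswaran, \emph{Affine Hecke algebras and symmetric quasi-polynomial duality}, arXiv:2308.10844.

\end{thebibliography}
\end{document}
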